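\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\scrc}{\mathcal{C}}
\newcommand{\scrf}{\mathcal{F}}
\newcommand{\scrg}{\mathcal{G}}
\newcommand{\scrk}{\mathcal{K}}
\newcommand{\scrr}{\mathcal{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbk}{\mathbb{K}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{Polynomial splittings of higher-order signature obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Cochran--Orr--Teichner signature obstructions of any given order define a quotient group of the knot concordance group, and that in this group connected sums split along coprime Alexander polynomials. No solvability is assumed of the summands. In particular, concordant knots with coprime Alexander polynomials have vanishing obstructions of all orders. The splitting comes from a concordance invariant factor of the Alexander polynomial, which is trivial exactly when the obstructions vanish. When the sum is doubly slice, both summands lie in every term of the solvable filtration.
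\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
Levine~\cite{lev69b,lev69a} mapped the concordance group $\scrc$ of knots in $S^3$ onto the algebraic concordance group $\scrg$. He showed that a sum of two knots with coprime Alexander polynomials is zero in $\scrg$ only if both knots are. The same is conjectured of the topological concordance group itself; see~\cite{kkk21} and the appendix of~\cite{cha21}.

Evidence for the conjecture has been gathered one obstruction at a time. S.-G.~Kim~\cite{kim05} proved the splitting for the Casson--Gordon invariants~\cite{cg86}, away from finitely many primes, working in a version of Gilmer's group $\Gamma^+$~\cite{gil93}. Cochran, Orr and Teichner~\cite{cot03} introduced the solvable filtration $\{\scrf_h\}$ of $\scrc$ together with an infinite sequence of obstructions. The obstructions of order $n$ are von Neumann signatures, reached after $n$ successive choices of metabolizers in higher-order Alexander modules. S.-G.~Kim and T.~Kim proved that they split in order one~\cite{kk08}, and gave a sufficient condition for splitting in higher orders~\cite{kk14}.

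The strongest general result we know is due to M.~H.~Kim, S.-G.~Kim and T.~Kim~\cite{kkk21}. It says that if the sum of two knots with coprime polynomials is slice, \emph{and both knots are $(n)$-solvable}, then both have vanishing obstructions of order $n$. It cannot be iterated, since its conclusion does not supply the solvability needed at the next order.

We prove the splitting in all orders without that hypothesis. The first step is to construct higher-order counterparts of $\scrg$ and $\Gamma^+$. Vanishing of the obstructions is defined in Section~\ref{sec:def}, in a form that includes the signature conditions of~\cite[Theorem~4.6]{cot03}.

\begin{thm}
\label{thm:group}
For each $n\ge1$, the knots with vanishing obstructions of order $n$ form a subgroup of $\scrc$ containing $\scrf_{n.5}$. The quotient groups $\scrg_n$ fit into a sequence of epimorphisms
\[
\scrc\to\cdots\to\scrg_3\to\scrg_2\to\scrg_1\to\scrg .
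\]
\end{thm}

\begin{thm}
\label{thm:split}
Let $n\ge 1$, and suppose that $\Delta_{K_1}$ and $\Delta_{K_2}$ are coprime in $\bbq[t^{\pm1}]$. Then $K_1\#K_2$ is zero in $\scrg_n$ if and only if $K_1$ and $K_2$ are both zero in $\scrg_n$. In particular, if $K_1\#K_2$ is slice, then $K_1$ and $K_2$ have vanishing obstructions of every order.
\end{thm}

Theorem~\ref{thm:split} follows from a more precise statement: the obstructions of a knot are carried by a definite factor of its Alexander polynomial. Here and below, polynomials are taken up to units of $\bbq[t^{\pm1}]$.

\begin{thm}
\label{thm:delta}
For each $n\ge1$ there is a polynomial $\delta_n(K)$, depending only on the class of $K$ in $\scrg_n$, with the following properties.

(a) $\Delta_K(t)=\delta_n(K)\,g(t)\,g(t^{-1})$ for some polynomial $g$.

(b) $\delta_n(K)=1$ if and only if $K$ is zero in $\scrg_n$.

(c) $\delta_n(K_1\#K_2)$ divides $\delta_n(K_1)\delta_n(K_2)$, with equality if $\delta_n(K_1)$ and $\delta_n(K_2)$ are coprime.
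\end{thm}

\begin{cor}
\label{cor:independent}
(a) If $K$ has a nonvanishing obstruction of some order, then a single nonconstant polynomial divides the Alexander polynomial of every knot concordant to $K$.

(b) Let $K_1,\dots,K_r$ have pairwise coprime Alexander polynomials. If each has infinite order in $\scrg_n$, then they are linearly independent in $\scrg_n$, hence in $\scrc$. If each is nonzero in $\scrg_n$, then every knot concordant to their sum has genus at least $r$.
\end{cor}

Part (b) applies, for instance, to any twisted doubles with distinct numbers of twists, whatever their companions. To show the range of $\delta_n$, we prove that it can be the whole Alexander polynomial for reasons that lie arbitrarily deep in the filtration.

\begin{thm}
\label{thm:realize}
For every knot $K_0$ and every $n\ge1$ there is a knot $K$, with the same Seifert matrix as $K_0$, such that $K\#-K_0$ is $(n)$-solvable and $\delta_n(K)=\Delta_K$. Thus $\Delta_K$ divides the Alexander polynomial of every knot concordant to $K$.
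\end{thm}

We do not prove the conjecture itself, and in general we do not prove that the summands in Theorem~\ref{thm:split} are solvable. Also, our coefficient groups are torsion free, so our results complement those of~\cite{kim05} and do not contain them. Under a stronger hypothesis we do obtain solvability.

\begin{thm}
\label{thm:doubly}
If $K_1\#K_2$ is doubly slice and $\Delta_{K_1}$ and $\Delta_{K_2}$ are coprime, then $K_1$ and $K_2$ are $(n)$-solvable for every $n$.
\end{thm}

A direct proof of Theorem~\ref{thm:split} would try to split a metabolizer at each order. But coprimality of the classical polynomials gives no evident control over the higher-order modules, and we split only the first metabolizer. This allows the coefficient system on one summand to lag one step behind the system on the other, an idea we take from~\cite{kkk21}. There the lagging summand is capped off with an $(n)$-solution. We remove it instead by a cancellation lemma which needs only that its obstructions of lower order vanish, and this makes an induction possible. The lemma plays the part of \cite[Lemma~5]{gil93}. Powell~\cite{pow12} earlier built a group of chain complexes that captures the metabelian obstructions.

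Section~\ref{sec:def} defines the obstructions and shows that they vanish for solvable knots. Section~\ref{sec:cancel} proves the cancellation lemma and Theorem~\ref{thm:group}. Section~\ref{sec:alexander} constructs $\delta_n$ and proves Theorems~\ref{thm:split} and~\ref{thm:delta} and Corollary~\ref{cor:independent}. Theorem~\ref{thm:realize} is proved in Section~\ref{sec:double} and Theorem~\ref{thm:doubly} in Section~\ref{sec:doubly}.

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Cochran--Orr--Teichner obstructions}
\label{sec:def}
We work in the topological locally flat category. The zero surgery on $K$ is written $M_K$, and $-K$ is the reversed mirror image of $K$, so that $M_{-K}=-M_K$. The derived series of a group $\pi$ is written $\pi^{(k)}$.

\subsection{Coefficient systems}
A \emph{coefficient group} is a poly-(torsion-free abelian) group $\Gamma$ with a chosen epimorphism $\varepsilon\colon\Gamma\to\bbz$. The ring $\Lambda=\bbq\Gamma$ is an Ore domain; let $\scrk$ be its skew field of fractions. Let $\bbk$ be the skew field of fractions of $\bbq[\ker\varepsilon]$. Inverting the nonzero elements of $\bbq[\ker\varepsilon]$ in $\Lambda$ gives a skew Laurent polynomial ring $\scrr=\bbk[t^{\pm1}]$. It is a principal ideal domain and is flat over $\Lambda$. For a left $\Lambda$-module $B$ we put
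\[
\scrr B=\scrr\otimes_\Lambda B,\qquad \deg B=\dim_\bbk\scrr B .
\]

A \emph{system over $\Gamma$} is a pair $X=(M,\phi)$. Here $M$ is a finite disjoint union of zero surgeries, and $\phi$ is a homomorphism to $\Gamma$ from the fundamental group of each component, such that $\varepsilon\phi$ is the abelianization. We identify $\phi$ with the $\Gamma$-cover of $M$ it defines, so conjugate homomorphisms give the same system. Systems over the same group have a disjoint union, and $-X=(-M,\phi)$. Let $X(K)$ be the unique system over $\bbz$ on $M_K$. The \emph{Alexander module} of $X$ is $A(X)=H_1(M;\Lambda)$.

We use three facts from \cite[Sections 2 and 5]{cot03}.

(1) If $V$ is a compact connected manifold with $b_1(V)=1$ and $\pi_1V\to\Gamma$ is nontrivial, then $H_0(V;\scrk)=H_1(V;\scrk)=0$. Hence $H_*(M;\scrk)=0$, and $A(X)$ is a torsion module of finite degree.

(2) Poincar\'e duality, the inverse of the Bockstein $H^1(M;\scrk/\Lambda)\to H^2(M;\Lambda)$, and evaluation define the hermitian Blanchfield form
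\[
\Bl\colon A(X)\times A(X)\to\scrk/\Lambda .
\]
It changes sign with the orientation. The induced form on $\scrr A(X)$, with values in $\scrk/\scrr$, is non-singular. Since $\scrk/\scrr$ is injective over $\scrr$, every submodule $S$ of $\scrr A(X)$ satisfies $\deg S+\deg S^\perp=\deg A(X)$.

(3) The von Neumann invariant $\rho(X)\in\mathbb R$ is additive under disjoint union, changes sign with the orientation, and is unchanged when $\Gamma$ is enlarged. If $X$ bounds a compact oriented $4$-manifold $V$ over $\Gamma$, then $\rho(X)$ is the $L^2$-signature of the intersection form on $H_2(V;\scrk)$ minus the signature of $V$.

The number $\rho_0(K)=\rho(X(K))$ is the average of the Tristram--Levine signature of $K$ over the circle~\cite{cot04}. It vanishes if $K$ is algebraically slice.

A \emph{metabolizer} for $X$ is a submodule $P\subset A(X)$ such that $\Bl(P,P)=0$ in $\scrk/\Lambda$ and $\deg P=\frac12\deg A(X)$. By (2), a metabolizer satisfies $\scrr P=(\scrr P)^\perp$. The system $X(K)$ has a metabolizer exactly when $K$ is algebraically slice~\cite{lev69a,kea75}.

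\subsection{The obstructions}
Let $N$ be an injective left $\Lambda$-module. It is a rational vector space, so $N\rtimes\Gamma$ is again a coefficient group. By injectivity,
\[
H^1(M;N)=\Hom_\Lambda(A(X),N).
\]
Thus a homomorphism $f\colon A(X)\to N$ determines a crossed homomorphism $u$ on the group of each component, up to a principal one. The formula $\gamma\mapsto(u(\gamma),\phi(\gamma))$ then defines a system $X_f$ over $N\rtimes\Gamma$, the \emph{lift} of $X$ by $f$. A loop $\gamma\in\ker\phi$ is sent to $(f[\gamma],1)$. The lift by $f=0$ is just $X$ with its group enlarged.

We call $X$ \emph{$0$-trivial} if $\rho(X)=0$. For $n\ge1$, an \emph{$n$-metabolizer} for $X$ is a metabolizer $P$ such that $X_f$ is $(n-1)$-trivial for every injective module $N$ and every $f\colon A(X)\to N$ with $f(P)=0$. We call $X$ \emph{$n$-trivial} if it has an $n$-metabolizer. Taking $N=0$ shows that an $n$-trivial system is $(n-1)$-trivial. An $n$-metabolizer for $X$ is also one for $-X$.

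A knot $K$ has \emph{vanishing obstructions of order $n$} if $X(K)$ is $n$-trivial.

The homomorphisms to the rationally universal groups of~\cite{cot03} are the lifts with $N=\scrk/\scrr$ and $f=\Bl(\,\cdot\,,x)$, where $x\in\scrr P$. So our condition includes the signature conditions of \cite[Theorem~4.6]{cot03}. We also require $P$ to be isotropic before localization, and we allow every $N$. This lets the obstructions detect the iterated doubles of~\cite{chl09}; see Section~\ref{sec:double}.

\subsection{Systems that bound}
Let $V$ be a compact connected spin $4$-manifold with $\partial V=M_K$ and $H_1(M_K)\cong H_1(V)$ by inclusion, and put $\pi=\pi_1V$. Then $V$ is an \emph{$(n)$-solution} if there are classes
\[
\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(V;\bbz[\pi/\pi^{(n)}]),\qquad 2r=b_2(V),
\]
such that the intersection form $\lambda$ and the self-intersection form vanish on the span of the $\ell_i$, and $\lambda(\ell_i,d_j)=\delta_{ij}$. It is an \emph{$(n.5)$-solution} if the $\ell_i$ lift to classes over $\pi/\pi^{(n+1)}$ on whose span both forms still vanish. The knots with an $(h)$-solution form the subgroup $\scrf_h$, and a slice disk exterior is an $(h)$-solution for all $h$. By \cite[Theorem~4.2]{cot03}, $\rho(X)=0$ if $X$ extends over an $(n.5)$-solution and $\Gamma^{(n+1)}=1$.

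The next lemma combines \cite[Theorem~4.4]{cot03} and \cite[Section~6]{chl09}. We give the proof because we need disconnected boundaries.

\begin{lem}
\label{lem:kernel}
Let $X=(M,\phi)$ bound a compact connected oriented $4$-manifold $V$ over $\Gamma$, with $b_1(V)=1$. Suppose that $\chi(V)=2r$ and that there are classes $\ell_i,d_i\in H_2(V;\Lambda)$, $1\le i\le r$, with $\lambda(\ell_i,\ell_j)=0$ and $\lambda(\ell_i,d_j)=\delta_{ij}$. Then the kernel $P$ of $j_*\colon A(X)\to H_1(V;\Lambda)$ is a metabolizer.
\end{lem}

\begin{proof}
By (1) and duality, $H_*(V;\scrk)=H_*(V,M;\scrk)$ is concentrated in degree two, where it has dimension $2r$. The intersection matrix of the $\ell_i$ and $d_i$ is invertible over $\Lambda$, so these classes form a basis of it.

Let $a\in P$ and write $a=\partial\alpha$ with $\alpha\in H_2(V,M;\Lambda)$. Subtracting a combination of the $\ell_i$ and $d_i$ from $\alpha$ does not change $a$. So we may assume that $\alpha$ pairs trivially with all of them. Then $\alpha$ vanishes over $\scrk$, and its Poincar\'e dual is the Bockstein of a class $\xi\in H^1(V;\scrk/\Lambda)$. Restricting to $M$ gives
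\[
\Bl(b,a)=\pm\,\xi(j_*b)\qquad\text{for all }b\in A(X).
\]
Hence $\Bl(P,P)=0$.

Now let $b\in\scrr A(X)$ lie outside $\scrr P$. Then $j_*b$ is a nonzero element of the finitely generated torsion module $H_1(V;\scrr)$. So $\xi(j_*b)\ne0$ for some $\xi\in H^1(V;\scrk/\scrr)$. The Bockstein of $\xi$ is dual to a class $\alpha\in H_2(V,M;\scrr)$, and the same formula shows that $a=\partial\alpha\in\scrr P$ satisfies $\Bl(b,a)\ne0$. Thus $\scrr P=(\scrr P)^\perp$, and $P$ has half degree.
\end{proof}

\begin{prop}
\label{prop:bound}
(a) If $K\in\scrf_{n.5}$, then $X(K)$ is $n$-trivial.

(b) The system $X(K_1)\sqcup X(K_2)\sqcup-X(K_1\#K_2)$ is $n$-trivial for every $n$.
\end{prop}

\begin{proof}
(a) Let $V$ be an $(n.5)$-solution. We show by induction on $j\le n$ that a system $X$ on $M_K$ is $j$-trivial if it extends over $V$ and $\Gamma^{(n-j+1)}=1$. The case $j=n$, $\Gamma=\bbz$ is the assertion.

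The case $j=0$ is the theorem quoted above. If $j\ge1$, then $\Gamma^{(n)}=1$, so Lemma~\ref{lem:kernel} shows that $P=\ker j_*$ is a metabolizer. Let $f\colon A(X)\to N$ vanish on $P$. As $N$ is injective, $f$ extends to $H_1(V;\Lambda)$, so $X_f$ extends over $V$. Since $(N\rtimes\Gamma)^{(n-j+2)}=1$, the system $X_f$ is $(j-1)$-trivial.

(b) Join $M_{K_1}\times I$ to $M_{K_2}\times I$ by a copy of $S^1\times D^2\times I$, attached along the two surgery solid tori so as to match the meridians. The result $C$ has boundary $M_{K_1}\sqcup M_{K_2}\sqcup-M_{K_1\#K_2}$. It is homotopy equivalent to the union of $M_{K_1}$ and $M_{K_2}$ along a meridian. Hence $H_1(C)=\bbz$ and $\chi(C)=0$. Also $H_2(C)$ comes from the boundary, so $C$ has signature zero.

Every system on $\partial C$ that extends over $C$ has $H_2(C;\scrk)=0$, and so has $\rho=0$. Lemma~\ref{lem:kernel} applies to it with $r=0$. The induction in (a) now works with no restriction on $\Gamma$.
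\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cancellation and proof of Theorem~\ref{thm:group}}
\label{sec:cancel}
We first check that triviality survives an enlargement of the coefficient group.

\begin{lem}
\label{lem:enlarge}
Let $\Gamma\subset\Gamma'$ be coefficient groups with $\varepsilon'|_\Gamma=\varepsilon$. If $X$ is $n$-trivial over $\Gamma$, then the resulting system $X'$ over $\Gamma'$ is $n$-trivial.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being (3). The ring $\Lambda'=\bbq\Gamma'$ is free over $\Lambda$. So $A(X')=\Lambda'\otimes_\Lambda A(X)$, and its Blanchfield form is induced from that of $X$. For any $\Lambda$-module $B$ we have
\[
\Lambda'\otimes_\Lambda B=\bbq[\ker\varepsilon']\otimes_{\bbq[\ker\varepsilon]}B,
\]
so this operation preserves degree. Hence, if $P$ is an $n$-metabolizer for $X$, then $P'=\Lambda'\otimes_\Lambda P$ is a metabolizer for $X'$.

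Let $N$ be an injective $\Lambda'$-module and let $f'\colon A(X')\to N$ vanish on $P'$. Then $N$ is injective over $\Lambda$, because $\Lambda'$ is flat over $\Lambda$. The restriction $f\colon A(X)\to N$ vanishes on $P$, so $X_f$ is $(n-1)$-trivial. Finally, $X'_{f'}$ is obtained from $X_f$ by the enlargement $N\rtimes\Gamma\subset N\rtimes\Gamma'$. By induction it is $(n-1)$-trivial.
\end{proof}

\begin{lem}[Cancellation]
\label{lem:cancel}
Let $X_1,X_2,X_3$ be systems over $\Gamma$, possibly empty, and put $A_i=A(X_i)$.

(a) $X_1\sqcup-X_1$ is $n$-trivial for all $n$.

(b) If $X_1\sqcup X_2$ and $-X_2\sqcup X_3$ are $n$-trivial, then so is $X_1\sqcup X_3$. More precisely, if $n\ge1$ and $P$ and $Q$ are $n$-metabolizers for the first two systems, then
\[
P*Q=\{(a_1,a_3)\mid (a_1,a_2)\in P\text{ and }(-a_2,a_3)\in Q\text{ for some }a_2\in A_2\}
\]
is an $n$-metabolizer for the third.
\end{lem}

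\begin{proof}
Both parts are clear for $n=0$. We use induction on $n$, for all coefficient groups at once.

(a) The submodule $\{(a,-a)\}$ is a metabolizer. A homomorphism vanishing on it has the form $(f,f)$, and the corresponding lift is $(X_1)_f\sqcup-(X_1)_f$. This is $(n-1)$-trivial by induction.

(b) Let $B=A_1\oplus A_2\oplus A_2\oplus A_3$ be the module of $X_1\sqcup X_2\sqcup-X_2\sqcup X_3$. Put $L=P\oplus Q$ and $I=\{(0,a,-a,0)\}$, and let $I'=A_1\oplus I\oplus A_3$. Then $P*Q$ is the projection of $L\cap I'$ to $A_1\oplus A_3$, and the kernel of this projection is $L\cap I$. The two middle terms of the Blanchfield form cancel on $I'$, so $P*Q$ is isotropic.

After localizing to $\scrr$ we have $L^\perp=L$ and $I^\perp=I'$, so that $L\cap I'=(L+I)^\perp$. By (2),
\begin{align*}
\deg(P*Q)&=\deg B-\deg(L+I)-\deg(L\cap I)\\
&=\deg B-\deg L-\deg I=\tfrac12(\deg A_1+\deg A_3).
\end{align*}
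Thus $P*Q$ is a metabolizer.

Regard $P$ and $Q$ as submodules of $A_1\oplus A_2\oplus A_3$. The natural map
\[
(A_1\oplus A_3)/(P*Q)\longrightarrow(A_1\oplus A_2\oplus A_3)/(P+Q)
\]
is injective. Let $N$ be an injective module, and let $(f_1,f_3)\colon A_1\oplus A_3\to N$ vanish on $P*Q$. It extends over the right-hand module. So there is $f_2\colon A_2\to N$ such that $(f_1,f_2)$ vanishes on $P$ and $(f_2,f_3)$ vanishes on $Q$. Hence
\[
(X_1)_{f_1}\sqcup(X_2)_{f_2}\qquad\text{and}\qquad-(X_2)_{f_2}\sqcup(X_3)_{f_3}
\]
are $(n-1)$-trivial systems over $N\rtimes\Gamma$. By induction, $(X_1)_{f_1}\sqcup(X_3)_{f_3}$ is $(n-1)$-trivial.
\end{proof}

When $X_2$ is empty, part (b) says that $P\oplus Q$ is an $n$-metabolizer for the disjoint union.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
For systems over $\bbz$, write $X\sim Y$ if $X\sqcup-Y$ is $n$-trivial. By Lemma~\ref{lem:cancel} this is an equivalence relation compatible with disjoint union. The classes form an abelian group $\scrg_n$, in which the inverse of $X$ is $-X$ and the zero class consists of the $n$-trivial systems.

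By Proposition~\ref{prop:bound}(b), the map $K\mapsto X(K)$ to $\scrg_n$ is additive and onto. By Proposition~\ref{prop:bound}(a), it vanishes on $(n.5)$-solvable knots, and in particular on slice knots. So it is a homomorphism on $\scrc$, and its kernel consists of the knots with vanishing obstructions of order $n$. These kernels decrease with $n$, and for $n\ge1$ they consist of algebraically slice knots.
\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Alexander polynomial and proofs of Theorems~\ref{thm:split} and~\ref{thm:delta}}
\label{sec:alexander}
Fix $n\ge1$. In this section $X$, $Y$ and $Z$ are systems over $\bbz$. Their modules are classical rational Alexander modules, and we write $|B|$ for the order of a finitely generated torsion $\bbq[t^{\pm1}]$-module $B$.

\subsection{The polynomial $\delta_n$}
A \emph{correspondence} from $X$ to $Y$ is an $n$-metabolizer $P\subset A(X)\oplus A(Y)$ for $X\sqcup-Y$. One exists exactly when $X\sim Y$. Interchanging the summands gives a correspondence $P^t$ from $Y$ to $X$. Define
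\[
T(P)=\frac{\pr_1P}{P\cap A(X)}\cong\frac{P}{(P\cap A(X))\oplus(P\cap A(Y))}\cong\frac{\pr_2P}{P\cap A(Y)}.
\]
This module is zero exactly when $P$ is the direct sum of a submodule of $A(X)$ and a submodule of $A(Y)$. Since $P=P^\perp$, an element $a\in A(X)$ is orthogonal to $\pr_1P$ if and only if $(a,0)\in P$. Therefore
\begin{equation}
\label{eq:perp}
\pr_1P=L^\perp\quad\text{and}\quad T(P)=L^\perp/L,\qquad\text{where }L=P\cap A(X).
\end{equation}

\begin{lem}
\label{lem:divide}
If $P$ is a correspondence from $X$ to $Y$ and $Q$ is one from $Y$ to $Z$, then $|T(P*Q)|$ divides both $|T(P)|$ and $|T(Q)|$.
\end{lem}

\begin{proof}
We have $P\cap A(X)\subset(P*Q)\cap A(X)\subset\pr_1(P*Q)\subset\pr_1P$. So $T(P*Q)$ is a subquotient of $T(P)$. The same argument in $A(Z)$ applies to $Q$.
\end{proof}

Choose a correspondence $P$ from $X$ to itself for which $T(P)$ has least degree, and put
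\[
\delta_n(X)=|T(P)|,\qquad\delta_n(K)=\delta_n(X(K)).
\]
If $Q$ is any correspondence from $X$ to itself, then Lemma~\ref{lem:divide} and minimality give $|T(P*Q)|=|T(P)|$. Hence $|T(P)|$ divides $|T(Q)|$. In particular $\delta_n(X)$ does not depend on the choice of $P$. Clearly $\delta_n(-X)=\delta_n(X)$.

\subsection{Split correspondences}
The following proposition is the main step. It turns a splitting of the first metabolizer into the vanishing of all the later obstructions.

\begin{prop}
\label{prop:split}
If there is a correspondence $P$ from $X$ to itself with $T(P)=0$, then $X$ is $n$-trivial.
\end{prop}

\begin{proof}
Write $P=L\oplus L'$. Both $L$ and $L'$ are isotropic in $A(X)$, and their degrees add up to $\deg A(X)$. So both are metabolizers for $X$. In particular the connected sum of the knots making up $X$ is algebraically slice, and $\rho(X)=0$. Thus $X$ is $0$-trivial.

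Suppose that $1\le j\le n$ and that $X$ is $(j-1)$-trivial. We show that $L$ is a $j$-metabolizer. Let $N$ be injective and let $f\colon A(X)\to N$ vanish on $L$. Then $(f,0)$ vanishes on $P$. So the system $X_f\sqcup-X_0$ over $N\rtimes\bbz$ is $(n-1)$-trivial, and hence $(j-1)$-trivial.

Now $X_0$ is $X$ with its group enlarged from $\bbz$ to $N\rtimes\bbz$. It is $(j-1)$-trivial by the inductive hypothesis and Lemma~\ref{lem:enlarge}. Cancelling it by Lemma~\ref{lem:cancel}, we find that $X_f$ is $(j-1)$-trivial. So $X$ is $j$-trivial, and the induction continues up to $j=n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:delta}, Theorem~\ref{thm:split}, and Corollary~\ref{cor:independent}}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $Q$ be a correspondence from $X$ to $Y$, and let $P$ realize $\delta_n(Y)$. Then $(Q*P)*Q^t$ is a correspondence from $X$ to itself. By Lemma~\ref{lem:divide}, $\delta_n(X)$ divides $\delta_n(Y)$, and by symmetry they are equal. So $\delta_n$ is defined on $\scrg_n$.

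(a) Let $P$ realize $\delta_n(K)$, and let $L$ be as in~\eqref{eq:perp}. The Blanchfield form identifies $A(X(K))/L^\perp$ with the conjugate dual of $L$. So the formula holds with $g=|L|$.

(b) The empty system has $\delta_n=1$, and hence so does every system that is zero in $\scrg_n$. The converse is Proposition~\ref{prop:split}.

(c) Direct sums of correspondences are correspondences, and $T(P\oplus Q)=T(P)\oplus T(Q)$. Hence $\delta_n(X\sqcup Y)$ divides $\delta_n(X)\delta_n(Y)$. Apply this to the relation $X\sim(X\sqcup Y)\sqcup-Y$. It shows that
\[
\delta_n(X)\quad\text{divides}\quad\delta_n(X\sqcup Y)\,\delta_n(Y).
\]
If $\delta_n(X)$ and $\delta_n(Y)$ are coprime, then $\delta_n(X)$ divides $\delta_n(X\sqcup Y)$. So does $\delta_n(Y)$, by symmetry, and hence so does their product. Finally, $X(K_1\#K_2)\sim X(K_1)\sqcup X(K_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
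By Theorem~\ref{thm:delta}(a), the polynomials $\delta_n(K_1)$ and $\delta_n(K_2)$ are coprime. So $\delta_n(K_1\#K_2)$ is their product, and it equals $1$ if and only if both factors do. Now use Theorem~\ref{thm:delta}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
For (a), take $\delta_n(K)$ for any $n$ such that $K$ is nonzero in $\scrg_n$.

For (b), let $m_1,\dots,m_r$ be integers. Each $\delta_n(m_iK_i)$ divides a power of $\Delta_{K_i}$, so
\[
\delta_n(m_1K_1\#\cdots\#m_rK_r)=\prod_i\delta_n(m_iK_i).
\]
Thus the sum is zero in $\scrg_n$ only if every $m_iK_i$ is. For the last statement take all $m_i=1$. By Theorem~\ref{thm:delta}(a), each $\delta_n(K_i)$ has even degree. So the product has degree at least $2r$, and it divides the Alexander polynomial of any knot concordant to the sum.
\end{proof}

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Iterated doubles of a knot}
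\label{sec:double}
In this section we prove Theorem~\ref{thm:realize}. The knots, and the method of following a curve through successive Blanchfield forms, are those of Cochran, Harvey and Leidy~\cite{chl09}.

\subsection{The construction}
Put a Seifert surface for $K_0$ in disk--band form, and let $\eta_1,\dots,\eta_m$ be meridians of the bands. These curves generate the Alexander module. Let $K_0(J)$ be the result of tying a knot $J$ into every band, without changing the twisting. It has the same Seifert matrix as $K_0$. Its exterior arises by replacing a neighborhood of each $\eta_i$ with a copy of the exterior $E(J)$, whose meridian is parallel to $\eta_i$.

Let $R$ be the genus one ribbon knot $9_{46}$, with band meridians $\alpha$ and $\beta$. Given $J_0$, put
\[
J_{k+1}=R(J_k),\qquad K=K_0(J_{n-1}),\qquad \pi=\pi_1M_K .
\]
For $1\le k\le n$, the manifold $M_K$ contains $2^{k-1}m$ copies of $E(J_{n-k})$, which we call the pieces of \emph{depth} $k$. For $k<n$, the curves $\alpha$ and $\beta$ of a piece of depth $k$ are meridians of pieces of depth $k+1$. A knot group is normally generated by its meridian, and $\eta_i$, $\alpha$ and $\beta$ lie in commutator subgroups. So, by induction, the group of a piece of depth $k$ maps into $\pi^{(k)}$.

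Let $K_*$ be the knot obtained when $J_0$ is the unknot. Then all the $J_k$ are slice, so $K_*$ is concordant to $K_0$. In general, $K$ is obtained from $K_*$ by inserting $E(J_0)$ along curves in the $n$-th derived subgroup. We use the following known facts.

(4) If $J_0$ has Arf invariant zero, then $K\#-K_*$ is $(n)$-solvable; see \cite[Section~3]{cot04} and \cite[Section~7]{chl09}.

(5) Let $(M_K,\phi)$ be a system that is abelian on every piece of depth $n$, and let $s$ be the number of these pieces on which it is nontrivial. Then $\phi$ induces a system $\phi_*$ on $M_{K_*}$, and
\[
\rho(M_K,\phi)=\rho(M_{K_*},\phi_*)+s\,\rho_0(J_0);
\]
see \cite[Section~3]{cot04} and \cite[Section~2]{chl09}.

(6) There is a constant $c$ with $|\rho(M_{K_*},\psi)|\le c$ for all homomorphisms $\psi$~\cite{chg85}.

(7) Suppose that $\phi$ is abelian on a piece $E(J)$ and sends its meridian to $\gamma\ne1$. Then the Blanchfield pairing of two classes coming from the Alexander module of $J$ is the image of their classical pairing under the map
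\[
\bbq(t)/\bbq[t^{\pm1}]\to\scrk/\Lambda,\qquad t\mapsto\gamma;
\]
see \cite{lei06} and \cite[Section~6]{chl09}. This map is injective, because $\Lambda$ is free over $\bbq[\gamma^{\pm1}]$ on a basis containing $1$.

\subsection{Proof of Theorem~\ref{thm:realize}}
Let $J_0$ be a sum of an even number of equal trefoils, so many that $|\rho_0(J_0)|>2c$. This is possible because $K_*$ and $c$ do not depend on $J_0$. By (4), $K\#-K_0$ is $(n)$-solvable.

Put $X=X(K)$, let $P$ be a correspondence from $X$ to itself, and let $L=P\cap A(X)$ be its intersection with the first summand. By~\eqref{eq:perp} it suffices to show that $L=0$. Suppose not. For $1\le k\le n$ we construct a system
\[
Y_k=(M_K,\phi_k)\sqcup-(M_K,\phi_k')
\]
over a group $\Gamma_k$ with $\Gamma_k^{(k+1)}=1$, such that

(i) $Y_k$ is $(n-k)$-trivial;

(ii) $\phi_k$ is nontrivial on the meridian of some piece of depth $k$;

(iii) $\phi_k'(\pi^{(k)})=1$.

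Since $L\ne0$, we have $L^\perp\ne A(X)$, so some $\eta_i$ is not in $L^\perp$. Embed $A(X)/L^\perp$ in an injective module, and let $f$ be the resulting map on $A(X)$. By~\eqref{eq:perp}, $(f,0)$ vanishes on $P$. So $Y_1=X_f\sqcup-X_0$ has the three properties.

Suppose that $Y_k$ is given and $k<n$. Let $P_k$ be an $(n-k)$-metabolizer for it, and consider a piece as in (ii). Its group maps into $\Gamma_k^{(k)}$, which is abelian. Its curves $\alpha$ and $\beta$ generate the nonzero Alexander module of $J_{n-k}$, on which the classical Blanchfield form is non-singular. By (7), the classes of $\alpha$ and $\beta$ in $A(Y_k)$ cannot both lie in the isotropic submodule $P_k$.

Embed $A(Y_k)/P_k$ in an injective module $N$, and let $Y_{k+1}$ be the corresponding lift of $Y_k$. Then (i) holds by the choice of $P_k$. Property (ii) holds because $\alpha$ or $\beta$ has nonzero image in $N$. Property (iii) holds because $\phi'_{k+1}(\pi^{(k)})$ lies in the abelian group $N$.

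Now apply (5) to $Y_n$. The number $s$ is positive for $\phi_n$ by (ii), and zero for $\phi_n'$ by (iii). By (6),
\[
|\rho(Y_n)|\ge|\rho_0(J_0)|-2c>0 .
\]
This contradicts (i). Hence $L=0$, and $\delta_n(K)=\Delta_K$. \qed

%%%%%%%%%%%%%%%%%% Section %%%%%%%%%%%%%%%%%%%%%%%%%

\section{Doubly slice sums}
\label{sec:doubly}
In this section we prove Theorem~\ref{thm:doubly}. The induction of Proposition~\ref{prop:split} can be imitated by gluing $4$-manifolds end to end. With two complementary slice disks, each new piece pushes the earlier ones a step down the derived series.

We now use integral coefficients, $\Lambda=\bbz[t^{\pm1}]$. For a manifold $V$ with $H_1(V)=\bbz$, put
\[
H(V)=H_1(V;\Lambda)=(\pi_1V)^{(1)}/(\pi_1V)^{(2)} .
\]
Write $M_i=M_{K_i}$, $A_i=H(M_i)$ and $A=A_1\oplus A_2$.

\subsection{Two homology cobordisms}
Suppose that $K_1\#K_2$ is a cross-section of an unknotted $2$-sphere, and let $W_\pm$ be the exteriors of the two slice disks. Their union has the homotopy type of a circle. So the Mayer--Vietoris sequence gives $A\cong H(W_+)\oplus H(W_-)$. Thus $A=P_+\oplus P_-$, where $P_\pm$ is the kernel of $A\to H(W_\pm)$. As for any slice disk, the Blanchfield form vanishes on $P_\pm$.

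The following splitting is the argument of \cite[Lemma~3.1]{kim05}. Choose $u_1,u_2\in\Lambda$ such that $u_1\Delta_{K_1}+u_2\Delta_{K_2}=e$ is a nonzero integer. If $(a_1,a_2)\in P_\pm$, then
\[
(ea_1,0)=u_2\Delta_{K_2}\cdot(a_1,a_2)\in P_\pm .
\]
The module $A$ has no $\bbz$-torsion, so neither does $A/P_\pm\cong P_\mp$. Hence $(a_1,0)\in P_\pm$. Putting $P_\pm^i=P_\pm\cap A_i$, we obtain
\[
P_\pm=P_\pm^1\oplus P_\pm^2,\qquad A_i=P_+^i\oplus P_-^i .
\]
Being complementary and isotropic, $P^i_+$ and $P^i_-$ are self-annihilating in $A_i$. In particular $K_1$ and $K_2$ are algebraically slice.

Glue $W_\pm$ to the manifold $C$ of Proposition~\ref{prop:bound}(b). This gives homology cobordisms $Z_\pm$, which we orient so that $\partial Z_\pm=M_1\sqcup M_2$. They satisfy $H(Z_\pm)=A/P_\pm$. Every spin structure on $M_1$ or on $M_2$ extends over them.

\subsection{The first solution}
Since $K_2$ has Arf invariant zero, $-K_2$ has a $(0)$-solution~\cite{cot03}. After surgery on circles we obtain a spin manifold $V_0$ with boundary $-M_2$, signature zero, and fundamental group $\bbz$ generated by a meridian. Put $V_1=Z_+\cup_{M_2}V_0$.

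\begin{lem}
\label{lem:first}
After connected sum with copies of $S^2\times S^2$, the manifold $V_1$ is a $(1)$-solution for $K_1$.
\end{lem}

\begin{proof}
The module $F=H_2(V_0;\Lambda)$ is free of rank $b_2(V_0)$, and its intersection form presents the Blanchfield form of $K_2$~\cite{bf15}. That is, $F^*=H_2(V_0,M_2;\Lambda)$ is the dual lattice of $F$ in $F\otimes\bbq(t)$, we have $F^*/F=A_2$, and the Blanchfield form is, up to sign, the reduction modulo $\Lambda$ of the form on $F^*$.

Let $F_+\subset F^*$ be the preimage of $P_+^2$. Since $P_+^2$ is self-annihilating, $F_+$ is its own dual lattice. The dual of a finitely generated module over a ring of global dimension two is projective, and finitely generated projective $\Lambda$-modules are free~\cite{swa78}. So $F_+$ is a free module of rank $b_2(V_0)=b_2(V_1)$ with a unimodular hermitian form.

The image of $H_2(V_1;\Lambda)\to H_2(V_1,Z_+;\Lambda)=F^*$ is the kernel of the composition $F^*\to A_2\to H(Z_+)$, which is $F_+$. The map onto $F_+$ preserves intersection numbers, since it restricts to the identity on $F$ and since $H_2(Z_+;\Lambda)$ is torsion. Choosing a section, we regard $F_+$ as a submodule of $H_2(V_1;\Lambda)$.

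Setting $t=1$ in $F_+$ gives the ordinary intersection form of $V_1$, which is even and has signature zero. So $F_+$ has a unique quadratic refinement, namely the self-intersection form. The Wall group $L_4(\bbz[\bbz])\cong\bbz$ is detected by the signature~\cite{sha69}, so $F_+$ is stably hyperbolic. A hyperbolic basis gives the required classes $\ell_i$ and $d_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:doubly}}
Take $V_1$ as in Lemma~\ref{lem:first}, and define
\[
V_{k+1}=\begin{cases}(-Z_-)\cup_{M_1}V_k&\text{if $k$ is odd},\\ Z_+\cup_{M_2}V_k&\text{if $k$ is even}.\end{cases}
\]
These manifolds are spin, with boundary $M_1$ when the index is odd and $-M_2$ when it is even. The inclusions $V_k\subset V_{k+1}$ are integral homology equivalences. We claim that the map $H(V_k)\to H(V_{k+1})$ is zero, and that the boundary inclusion identifies
\[
H(V_k)=\begin{cases}A_1/P_+^1&\text{if $k$ is odd},\\ A_2/P_-^2&\text{if $k$ is even}.\end{cases}
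\]
Since $H(V_0)=0$, we have $H(V_1)=A/(P_++A_2)=A_1/P_+^1$. If the formula holds for an odd $k$, then the Mayer--Vietoris sequence gives
\[
H(V_{k+1})=A/(P_-+P_+^1)=A/(A_1\oplus P_-^2)=A_2/P_-^2 .
\]
The module $H(V_k)$ is generated by $A_1$, so it maps to zero. The even case is symmetric, and the claim follows.

Thus $(\pi_1V_k)^{(1)}$ maps into $(\pi_1V_{k+1})^{(2)}$. Hence $(\pi_1V_k)^{(j)}$ maps into $(\pi_1V_{k+1})^{(j+1)}$ for all $j\ge1$, and $(\pi_1V_1)^{(1)}$ maps into $(\pi_1V_k)^{(k)}$. The classes $\ell_i$ and $d_i$ of $V_1$ therefore give classes in $V_k$ over $\pi_1V_k/(\pi_1V_k)^{(k)}$. Their intersection and self-intersection numbers are the images of those in $V_1$. So $V_k$ is a $(k)$-solution, for $K_1$ when $k$ is odd and for $-K_2$ when $k$ is even. Since the filtration is decreasing, both knots lie in every $\scrf_n$. \qed

%%%%%%%%%%%%%%%%%% References %%%%%%%%%%%%%%%%%%%%%%%%%

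\end{document}
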